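\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\title{On the differential transcendence of the cogrowth series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell and Mishna proved that the cogrowth series of an amenable group of superpolynomial growth is not $D$-finite. We prove that for many of these groups it satisfies no algebraic differential equation, whichever finite symmetric generating set is used. The groups include lamplighter groups over $\Z$ with abelian lamps, the solvable Baumslag--Solitar groups of exponential growth, the groups of closed Sol manifolds, and the nonabelian free solvable groups. This gives a negative answer to a question of Katzarkov, Kontsevich and Stanley.
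\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite symmetric generating set $S$. The words over $S$ that represent the identity form a language, and one way to measure the complexity of this language is to count its members. We write ${\rm CL}(n;G,S)$ for the number of such words of length $n$, so that $p_n={\rm CL}(n;G,S)/|S|^n$ is the probability that the simple random walk is back at its starting point at time $n$. The \emph{cogrowth series} is
\[F(t)=\sum_{n\ge0}{\rm CL}(n;G,S)t^n.\]

Power series are commonly sorted into the increasing classes of rational, algebraic, $D$-finite and $D$-algebraic series. A series is \emph{$D$-finite} if it satisfies a linear differential equation with polynomial coefficients. It is \emph{$D$-algebraic} if $P(t,F,F',\ldots,F^{(r)})=0$ for some nonzero complex polynomial $P$. The last class is much larger than the others. It contains, for instance, the generating function of integer partitions.

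Cogrowth series of virtually abelian and virtually free groups are $D$-finite; see \cite{Bishop}, and \cite{AER} for further examples and a recent account. In the other direction, Garrabrant and Pak \cite{GP} excluded $D$-finiteness for several families of amenable groups, and Bell and Mishna \cite{BM} excluded it for every amenable group that is not virtually nilpotent. Bodart \cite{Bodart} has since found a virtually nilpotent example. These results say nothing about nonlinear equations. Our main result excludes those too, for a class containing the most familiar amenable groups of exponential growth.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group with a subgroup $A\rtimes_T\Z$ of finite index, where $A$ is an infinite abelian group and $T$ has no eigenvalue of absolute value one on $A\otimes\C$. Then for every finite symmetric generating set, the cogrowth series of $G$ is not $D$-algebraic.
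\end{theorem}

When $A$ has finite rank, no condition on the size of $p_n$ is violated, and the proof needs much finer information. For many other groups, the size of $p_n$ is already an obstruction.

\begin{theorem}\label{thm:second}
Let $G$ be a finitely generated amenable group that is not virtually nilpotent. If its cogrowth series with respect to some finite symmetric generating set is $D$-algebraic, then $-\log p_{2n}\asymp n^\alpha$ for a rational number $\alpha\in(0,1)$.
\end{theorem}

\begin{corollary}\label{cor}
For every finite symmetric generating set, the following groups have a cogrowth series that is not $D$-algebraic:
\begin{enumerate}
\item $K\wr\Z$, for $K$ a nontrivial finitely generated abelian group;
\item the Baumslag--Solitar groups $BS(1,q)$ with $|q|\ge2$;
\item the fundamental groups of closed three-manifolds with Sol geometry;
\item $\Z\wr\Z^d$ for $d\ge1$, and the free solvable groups of finite rank at least two and derived length at least two;
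\item finitely generated amenable groups containing $(\Z/2\Z)\wr\Z^d$ for every $d$.
\end{enumerate}
\end{corollary}

We do not reach every amenable group of superpolynomial growth. The remaining cases are discussed in \S\ref{sec:conc}.

Like Bell and Mishna, we examine the series at its radius of convergence. Their main tool, the theory of $G$-functions, is not available for nonlinear equations. We use the fact that the Taylor series at that point diverges, and that the late coefficients of a divergent solution obey the linearized equation. This principle goes back to Bender \cite{Bender} and to \'Ecalle's alien calculus (see \cite{Bor}), and linearization has recently been used to prove differential transcendence in \cite{LLX,Perm}. For the groups of finite rank in Theorem~\ref{thm:main}, we compute the late coefficients to all orders. The result is a Lifshitz tail, whose shape is known for a particular lamplighter walk \cite{GZ} and, in the physics literature, for random binary chains \cite{NL}. The tail supplies two solutions of the linearized equation with an explicit quotient. Near $t=0$ this quotient behaves like $\exp(c/\log t)$, which no linear equation with meromorphic coefficients allows.

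The paper is organized as follows. In \S\ref{sec:bg} we recall the question of Katzarkov, Kontsevich and Stanley and introduce the spectral measure. In \S\ref{sec:ade} we obtain two criteria for differential transcendence, and in \S\ref{sec:tail} we compute the Lifshitz tail. The theorems are deduced in \S\ref{sec:proofs}, and \S\ref{sec:conc} contains some questions.

\section{Amenable groups and the Katzarkov--Kontsevich--Stanley question}\label{sec:bg}

Kontsevich asked whether the cogrowth series of a linear group is always $D$-finite. After the negative answer in \cite{GP}, Katzarkov, Kontsevich and Stanley asked whether it is always $D$-algebraic. Pak and Soukup \cite[\S1.2]{PS} record this question as open, and they construct a counterexample conditionally on a Diophantine conjecture. The group $BS(1,2)\subset GL_2(\Q)$ in Corollary~\ref{cor} is an unconditional one.

The operator $\Delta=1-|S|^{-1}\sum_{s\in S}s$ on $\ell^2(G)$ has a spectral measure $\nu$ on $[0,2]$, with $p_n=\int(1-\lambda)^n\,d\nu$. Put $N(\lambda)=\nu([0,\lambda])$. If $G$ is amenable, then $N(\lambda)>0$ for all $\lambda>0$ by Kesten's criterion \cite{Kesten}. If $G$ is not virtually nilpotent, then $p_{2n}=O(n^{-q})$ for every $q$ \cite[Chapter VI]{VSC}. Since $N(\lambda)\le(1-\lambda)^{-2n}p_{2n}$ for $\lambda<1$, it follows that $N(\lambda)=O(\lambda^q)$ for every $q$.

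Whenever $N$ has these two properties we define
\[f(z)=\int_0^2\frac{N(\lambda)\,d\lambda}{\lambda-z},\qquad c_m=\int_0^2\lambda^{-m-1}N(\lambda)\,d\lambda,\qquad \hat f(z)=\sum_{m\ge0}c_mz^m.\]
The function $f$ is holomorphic off $[0,2]$, including at infinity. It is smooth on $(-\infty,0]$, with Taylor series $\hat f$ at $0$. Integration by parts gives, for large $|z|$,
\[f'(z)=\frac1{1-z}\,F\Big(\frac1{|S|(1-z)}\Big)-\frac1{2-z}.\]
Hence \emph{if $F$ is $D$-algebraic, then so are $f$ and $\hat f$.} The ratios $\rho_m=c_{m+1}/c_m$ are nondecreasing by the Cauchy--Schwarz inequality. They tend to infinity because $N$ is positive near $0$. In particular, $\hat f$ diverges.

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\section{The asymptotic growth of $D$-algebraic series}\label{sec:ade}

Let $\theta=z\,d/dz$. If $\hat f$ is $D$-algebraic, we fix an equation $P(z,\hat f,\theta\hat f,\ldots,\theta^r\hat f)=0$ of least order $r$, and of least degree in the last variable among those of order $r$. Its \emph{linearization} is
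\[\cL=\sum_{j=0}^ra_j\theta^j=\sum_{i\ge0}z^iP_i(\theta),\qquad a_j=\frac{\partial P}{\partial y_j}(z,\hat f,\ldots,\theta^r\hat f).\]
By minimality $a_r\ne0$. So the polynomials $P_i$ have degree at most $r$, and one of them has degree exactly $r$.

\begin{lemma}\label{lem:lin}
Suppose that $\hat f$ is $D$-algebraic. Given $J\ge0$ and $\varepsilon>0$, there is a $K>J$ such that
\[\sum_{i=0}^JP_i(m-i)\,c_{m-i}=O(m^rc_{m-J-1})\]
as $m\to\infty$ through the integers satisfying $\rho_{m-K}\ge m^\varepsilon$.
\end{lemma}

\begin{proof}
Expand the coefficient of $z^m$ in the equation. A monomial $z^ey_{j_1}\cdots y_{j_d}$ contributes the terms $\prod_i m_i^{j_i}c_{m_i}$ with $\sum m_i=m-e$. Take $K\ge\deg_zP$. The terms whose largest index is at least $m-J$ add up to the left-hand side. There are boundedly many terms whose largest index lies strictly between $m-K$ and $m-J$, and each is $O(m^rc_{m-J-1})$.

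In the other terms, all indices are at most $m-K$. Since $c_ac_b\le c_{a+1}c_{b-1}$ for $a\ge b\ge1$, we may transfer units to the largest index until it equals $m-K$ without decreasing $\prod c_{m_i}$. The remaining indices then have sum at most $K$. These terms therefore contribute $O(m^{d(r+1)}c_{m-K})$. As $c_{m-K}\le m^{-\varepsilon(K-J-1)}c_{m-J-1}$, a large $K$ suffices.
\end{proof}

We use the following refinement of Maillet's theorem, due to Sibuya \cite[Appendix 2]{Sib} (see also \cite[\S1]{GG}): for a divergent $D$-algebraic series $\sum c_mz^m$ there is an $s_0>0$ such that a bound $|c_m|\le C^{m+1}m!^s$ holds for $s=s_0$ and for no smaller $s$.

\begin{proposition}\label{prop:ratio}
If $\hat f$ is $D$-algebraic, then $\rho_m\asymp m^s$ for a rational number $s>0$.
\end{proposition}

\begin{proof}
Choose $J$ with $\deg P_J=r$. The error in Lemma~\ref{lem:lin} is then of smaller order than the term $i=J$. So whenever the lemma applies, the largest term is comparable to another nonzero term. This gives $i<i'\le J$ with $c_{m-i}/c_{m-i'}\asymp m^{\deg P_{i'}-\deg P_i}$. Consequently
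\begin{equation}\label{eq:ratio}
\rho_{m-J}\le Cm^{s(m)},\qquad m^{s(m)}\le C\rho_m,
\end{equation}
where $s(m)$ lies in a finite set of rational numbers that does not depend on $\varepsilon$. For large $m$ we have $s(m)>0$, since $\rho_m\to\infty$.

Take $\varepsilon$ smaller than $s_0$ and than every positive member of this set. By Sibuya's theorem, $\rho_m\ge2m^\varepsilon$ for arbitrarily large $m$. If this holds for one large $m$, then Lemma~\ref{lem:lin} applies at $m+K$, and \eqref{eq:ratio} shows that it holds for $m+K$. By induction and monotonicity, \eqref{eq:ratio} holds for all large $m$. Monotonicity also gives $s(m')\ge s(m)$ for large $m$ and $m+J\le m'\le2m$. Thus $s(m)$ is eventually constant.
\end{proof}

The second criterion needs a way to pass from $\hat f$ back to $f$. This is provided by a quasi-analyticity argument in the manner of Carleman.

\begin{lemma}\label{lem:qa}
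Suppose that $c_m\le(Cm^2)^m$ for $m\ge1$, and put $z=-\zeta^2$. Let $\Phi(\zeta,y_0,\ldots,y_q)$ be a polynomial in the $y_j$ whose coefficients are meromorphic at $\zeta=0$. If $\Phi(\zeta,\hat f,\ldots,\theta^q\hat f)=0$, then $\Phi(\zeta,f,\ldots,\theta^qf)=0$ for small $\zeta>0$.
\end{lemma}

\begin{proof}
We may assume that the coefficients are holomorphic. Let $w=1/\zeta$ range over a half-plane $\operatorname{Re}w\ge C_0$, with $C_0$ large. Then $z$ is at distance at least $|w|^{-3}$ from $[0,\infty)$. Put $m=\lfloor\varepsilon|w|\rfloor$, with $\varepsilon$ small and fixed, and $f_m=\sum_{i<m}c_iz^i$. From
\[f(z)-f_m(z)=z^m\int_0^2\frac{N(\lambda)\,d\lambda}{\lambda^m(\lambda-z)}\]
we get $\theta^j(f-f_m)=O(|w|^C2^{-m})$ for $j\le q$.

On the disc $|\zeta|\le e/|w|$ we have $c_i|z|^i\le2^{-i}$ for $1\le i<m$. So on this disc the $\theta^jf_m$ and $\Phi(\zeta,f_m,\ldots,\theta^qf_m)$ are bounded independently of $w$. The last function vanishes to order $2m$ at $0$, and by the Schwarz lemma it is $O(e^{-2m})$ at $\zeta=1/w$. Hence $\Phi(\zeta,f,\ldots,\theta^qf)=O(e^{-c|w|})$ throughout the half-plane. By the Phragm\'en--Lindel\"of principle, a holomorphic function with this property is zero.
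\end{proof}

We call a function $E$ \emph{admissible} if it has the following two properties.
\begin{itemize}
\item It is even and analytic near $0$, with $E(k)=bk^2+O(k^4)$ and $b>0$.
\item The map $\kappa\mapsto z=E(\ii\kappa)$ extends to a real-analytic diffeomorphism from $(0,\infty)$ onto $(-\infty,0)$, and $e^\kappa$ is an algebraic function of $z$.
\end{itemize}
The basic example is $1-\cos k$. For $0<\lambda\le\lambda_0$, with $\lambda_0$ small, let $k(\lambda)$ be the small positive solution of $E(k)=\lambda$, and put $X(\lambda)=\pi/k(\lambda)$. This is a convergent \emph{odd} Laurent series in $\sqrt\lambda$. Given $h>0$, we write
\[\langle u\rangle_m=\int_0^{\lambda_0}\lambda^{-m-1}u(\lambda)\,d\lambda,\qquad\Gamma_m=\langle e^{-hX}\rangle_m.\]
Since $\lambda=b\pi^2X^{-2}(1+O(X^{-2}))$, Laplace's method applies as it does for the gamma function. Apart from a relative error $O(e^{-cm^{1/5}})$, the integral $\Gamma_m$ comes from the window
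\begin{equation}\label{eq:window}
|X-2m/h|\le m^{3/5}.
\end{equation}
Moreover, for every real $\beta$,
\begin{equation}\label{eq:laplace}
\big\langle(1+O(\sqrt\lambda))\lambda^\beta e^{-hX}\big\rangle_m\sim\Big(\frac{b\pi^2h^2}{4m^2}\Big)^{\beta}\,\Gamma_m.
\end{equation}
In particular $\Gamma_{m-j}\asymp m^{-2j}\Gamma_m$.

\begin{proposition}\label{prop:crit}
Let $E$ be admissible, let $h>0$, and let $M=\sum M_jz^j$ be a formal power series with $M_0\neq0$. Suppose that for every $B$,
\begin{equation}\label{eq:late}
c_m=\sum_{j<B}M_j\Gamma_{m-j}+O(\Gamma_{m-B}).
\end{equation}
Then $\hat f$ is not $D$-algebraic.
\end{proposition}

\begin{proof}
Suppose that it is. We have $\rho_m\asymp m^2$, so Lemmas~\ref{lem:lin} and~\ref{lem:qa} both apply.

\emph{Step 1: we show that $\cL(e^{-hX}M)=0$ formally.} Identify $z$ with $\lambda$. If the claim fails, then $\cL(e^{-hX}M)=e^{-hX}(a\lambda^\beta+\cdots)$ with $a\ne0$ and $\beta\in\frac12\Z$. Put $\cL_J=\sum_{i\le J}z^iP_i(\theta)$ and $u=e^{-hX}\sum_{j<B}M_j\lambda^j$. For large $J$ and $B$, the function $\cL_Ju$ has the same leading term, so $|\langle\cL_Ju\rangle_m|\asymp m^{-2\beta}\Gamma_m$ by \eqref{eq:laplace}. On the other hand, integration by parts, \eqref{eq:late} and Lemma~\ref{lem:lin} give
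\[\langle\cL_Ju\rangle_m=\sum_{i\le J}P_i(m-i)\langle u\rangle_{m-i}+O(m^r\lambda_0^{-m})=O\big((m^{r-2J-2}+m^{r-2B})\Gamma_m\big).\]
For large $J$ and $B$ these statements are incompatible. This proves the claim, and it also shows that $r\ge1$.

\emph{Step 2: we eliminate $M$.} The substitution $\sqrt z\mapsto-\sqrt z$ fixes $\cL$ and $M$ and changes the sign of $X$. With $k=\ii\kappa$ and $Y=\pi h/(\ii\kappa)$, both operators
\[\cL_\pm=e^{\mp Y}\cL e^{\pm Y}=\sum_ja_j\big(\theta\pm(\theta Y)\big)^j\]
therefore annihilate $M$. Consider the $2r\times2r$ matrix expressing the operators $\theta^i\cL_\pm$, for $0\le i<r$, in terms of $1,\theta,\ldots,\theta^{2r-1}$. It kills the vector $(M,\ldots,\theta^{2r-1}M)$, so its determinant $\mathcal D$ is zero.

Now $\mathcal D$ is a polynomial in $z$, the $\theta^j\hat f$, and the $\theta^jY$ with $j\geq 1$. By Lemma~\ref{lem:qa} it is still zero when $\hat f$ is replaced by $f$, first for small $z<0$ and then, by analytic continuation, for all $z<0$. From now on we make this replacement in $\cL$ and $\cL_\pm$. The function $a_r$ is not identically zero, because its Taylor series at $0$ is not.

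\emph{Step 3: we translate $\kappa$.} We can write $\mathcal D=\sum_i\mathcal D_i\kappa^{-i}$, where the $\mathcal D_i$ are polynomials in $z$, the $\theta^jf$, and the $\theta^j\kappa$ with $j\ge1$. Since $e^\kappa$ is algebraic and $f$ is holomorphic at infinity, each $\mathcal D_i$ is a convergent Puiseux series near $z=-\infty$. There $\kappa$ is such a series plus a nonzero multiple of $\log(-z)$, so it is transcendental over the field of these series. Hence every $\mathcal D_i$ is zero. It follows that $\mathcal D$ remains zero when $Y$ is replaced by
\[Y_0=\frac{\pi h}{\ii(\kappa-\kappa(z_0))},\]
for any $z_0<0$. Choose $z_0$ with $a_r(z_0)\ne0$, and form $\cL_\pm$ using $Y_0$.

Work on a small disc close to $z_0$ but not containing it. The vanishing of $\mathcal D$ gives a relation $\mathcal A_+\cL_+=\mathcal A_-\cL_-$, where the $\mathcal A_\pm$ are nonzero operators of order less than $r$ with meromorphic coefficients. Thus $\cL_+$ maps the $r$-dimensional space $\ker\cL_-$ into $\ker\mathcal A_+$, which has smaller dimension. So $\cL_+$ and $\cL_-$ have a common nonzero solution, and $e^{2Y_0}$ is a quotient of two solutions of $\cL$. All solutions of $\cL$ extend holomorphically to $z_0$, whereas $e^{2Y_0}$ has an essential singularity there. This is a contradiction.
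\end{proof}

\section{The spectral measure near its edge}\label{sec:tail}

This section is devoted to the following statement.

\begin{proposition}\label{prop:tail}
Let $G$ be as in Theorem~\ref{thm:main}, with $A\otimes\Q$ finite-dimensional, and let $S$ be a finite symmetric generating set. There are an admissible $E$, a number $h>0$ and a series $M$ with $M_0>0$ such that $N(\lambda)=O(e^{-hX(\lambda)})$ and \eqref{eq:late} holds.
\end{proposition}

We realize $\Delta$ as a random operator on a line. Its small eigenvalues come from long intervals on which the disorder is weak, and we determine them to all orders.

\subsection{Coordinates on the dual group}

Let $\Omega=\operatorname{Hom}(A,\R/\Z)$, with its Haar probability measure, and put $\sigma\omega=\omega\circ T$. The following description of $\Omega$ is standard for expansive automorphisms (compare \cite{LS}). We include the argument.

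As $G$ is finitely generated, $A$ is generated over $\Z[T^{\pm1}]$ by finitely many elements $a_1,\ldots,a_d$. We identify $\omega$ with the sequence $\omega_n=(\omega(T^na_i))_i\in(\R/\Z)^d$, and write $\|\omega_n\|$ for the distance from $\omega_n$ to $0$. Since $\Z[T^{\pm1}]$ is Noetherian, $\Omega$ is defined by finitely many linear recurrences $q(\sigma)\omega=0$, and the torsion subgroup of $A$ has finite exponent. Hence $A$ is killed by an integer polynomial $p(T)$ with no zero on the unit circle. On bounded real sequences, $p(\sigma)$ has an inverse, given by convolution with a kernel that is $O(e^{-2\gamma|n|})$ for some $\gamma>0$.

Lift $\omega$ to a sequence $\tilde\omega$ with entries in $[-\frac12,\frac12]$. Then $v=p(\sigma)\tilde\omega$ is a bounded integer sequence, which vanishes wherever the nearby entries of $\omega$ are small. So there is an $\varepsilon_0>0$ such that, if $\|\omega_n\|\le\varepsilon_0$ on an interval $I$, then
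\begin{equation}\label{eq:exp}
\|\omega_n\|\le Ce^{-2\gamma\operatorname{dist}(n,\Z\setminus I)}.
\end{equation}
Let $U$ be the subgroup of those $x\in\Omega$ for which $|x|=\sup_ne^{-\gamma n}\|x_n\|$ is finite. Define $V$ in the same way, using $|y|=\sup_ne^{\gamma n}\|y_n\|$. By \eqref{eq:exp}, closed balls for these metrics are compact. We have $|\sigma x|=e^\gamma|x|$ on $U$ and $|\sigma y|=e^{-\gamma}|y|$ on $V$.

The map $U\times V\to\Omega$, $(x,y)\mapsto x+y$, is a local isomorphism. Indeed, it is injective near $0$ by \eqref{eq:exp}. To see that it is open, suppose that $\omega$ is small on a long interval $[-K,K]$. Let $v_\pm$ be the parts of $v$ on the two half-lines, and let $x$ and $y$ be the reductions of $p(\sigma)^{-1}v_+$ and $p(\sigma)^{-1}v_-$. Then $\omega=x+y$ and $|x|,|y|\le Ce^{-\gamma K}$. For each defining recurrence, the integer sequence $v'=q(\sigma)\tilde\omega$ vanishes around $0$, so $q(\sigma)p(\sigma)^{-1}v_\pm=v'_\pm$. Thus $x,y\in\Omega$.

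Haar measure on $\Omega$ is therefore locally a product $dx\,dy$. The map $\sigma$ multiplies $dx$ by some $e^h$ and $dy$ by $e^{-h}$. Since $\Omega$ is infinite, $U$ or $V$ is nontrivial, and so $h>0$.

Fix closed balls $U_0\subset U$ and $V_0\subset V$ of sufficiently small radius. We call $n\in\Z$ a \emph{wall} of $\omega$ if $\sigma^n\omega\notin U_0+V_0$. A \emph{cavity of length $L$} is a maximal interval $[n,n+L]$ without walls. Put $D_+=U_0\setminus\sigma^{-1}U_0$ and $D_-=V_0\setminus\sigma V_0$. Then $[0,L]$ is a cavity precisely when
\begin{equation}\label{eq:cavity}
\omega=\sigma^{-L}x+y\quad\text{with }(x,y)\in D_+\times D_-,
\end{equation}
and in these coordinates Haar measure is $e^{-hL}dx\,dy$.

We also need the following bound, uniformly in $\omega'\in\Omega$ and $j,\ell\ge0$:
\begin{equation}\label{eq:two}
\operatorname{meas}\{x\in U_0:\sigma^jx+\omega'\text{ has no wall in }[0,\ell]\}\le Ce^{-h\ell}.
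\end{equation}
After lifting to $U\times V$, the condition places $\sigma^jx+\omega'$ in a translate of $\sigma^{-\ell}U_0\times V_0$ by an element of the discrete kernel. A volume comparison shows that only $O(e^{hj})$ such elements can occur, and each accounts for measure $O(e^{-h(j+\ell)})$. The analogous bound holds for $V_0$, with time reversed.

\subsection{A lower bound for the energy}

Let $\cT\ni1$ be a right transversal for $A\rtimes\Z$ in $G$. For $g\in\cT$ and $s\in S$, write $gs=(a,j)g'$ with $g'\in\cT$, and let $R\geq1$ bound all the $|j|$. In the representation induced from the character $\omega$ of $A$, the operator $\Delta$ becomes
\[(H_\omega\varphi)(n,g)=\varphi(n,g)-\frac1{|S|}\sum_{s\in S}e^{2\pi\ii\,\omega(T^na)}\varphi(n+j,g')\]
on $\ell^2(\Z\times\cT)$. We regard $\varphi(n)$ as a vector in $\C^\cT$. Comparing moments shows that, at continuity points of $N$,
\begin{equation}\label{eq:ids}
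|\cT|\,N(\lambda)=\lim_{n\to\infty}\frac1n\int_\Omega\#\{\text{eigenvalues}\le\lambda\text{ of }H_\omega\text{ compressed to }[1,n]\}\,d\omega.
\end{equation}
The quadratic form of $H_\omega$ is
\[Q_\omega(\varphi)=\frac1{2|S|}\sum_{n,g,s}\big|\varphi(n,g)-e^{2\pi\ii\,\omega(T^na)}\varphi(n+j,g')\big|^2.\]
Let $\cE_n(\varphi)$ be the sum of those terms based within a large fixed distance of $n$. Then
\begin{equation}\label{eq:local}
\begin{aligned}
\big||\varphi(n,g)|-|\varphi(n',g')|\big|^2&\le C\cE_n(\varphi)&&\text{for }|n-n'|\le1\text{ and all }g,g'\in\cT,\\
|\varphi(n)|^2&\le C\cE_n(\varphi)&&\text{if $n$ is a wall or }\varphi(n,1)=0.
\end{aligned}
\end{equation}
The first inequality comes from following fixed words in $S$. For the second, compactness gives a finite subset of $A$ such that every $\omega\notin U_0+V_0$ is bounded away from $0$ on one of its elements. We follow a fixed word for that element.

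Next consider the periodic operator $H_0$. It acts on sequences $e^{\ii kn}v$, with $v\in\C^\cT$, through a matrix $H_0(k)$. Following words again gives
\begin{equation}\label{eq:free}
H_0(k)\ge c\,|e^{\ii k}-1|^2\qquad(k\in\R).
\end{equation}
The kernel of $H_0(0)$ is spanned by the constant vector $\mathbf1$. Let $E(k)$ and $v(k)$ be the analytic eigenvalue and eigenvector with $E(0)=0$, normalized by $v(k)_1=1$. The function $E$ is admissible. It is even because $H_0(-k)$ is the transpose of $H_0(k)$, and $b>0$ by \eqref{eq:free}. Moreover $1-E(\ii\kappa)$ is the Perron eigenvalue of an irreducible nonnegative matrix whose entries are Laurent polynomials in $e^\kappa$. It is therefore analytic in $\kappa$, algebraic in $e^\kappa$, and convex in $\kappa$ \cite{King}. It is unbounded because there are paths from $(0,1)$ to $(\pm1,1)$.

With $k=k(\lambda)$, put
\[w_\lambda(t)=\frac{e^{\ii kt}v(k)-e^{-\ii kt}v(-k)}{2\ii k}.\]
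This is even in $k$, hence analytic in $\lambda$ near $0$. For every $\eta$, the sequence $w_\lambda(n+\eta)$ solves $H_0w=\lambda w$. We have $w_0(t)=w_0(0)+t\mathbf1$ and $w_\lambda(t+X(\lambda))=-w_\lambda(t)$. For $\lambda>0$ and real $t$, the entries of $w_\lambda(t)$ are real and equal $k^{-1}\sin kt+O(1)$.

\begin{lemma}\label{lem:lower}
There is a constant $D$ with the following property for small $\lambda>0$. Let $Z\subset\Z$ contain all walls, and suppose that its consecutive points are at most $X(\lambda)-D$ apart. Let $\ell_n$ be the length of the gap of $Z$ containing $n$, with $\ell_n=1$ for $n\in Z$. If $\varphi$ is finitely supported and $\varphi(n,1)=0$ at each $n\in Z$ that is not a wall, then
\[Q_\omega(\varphi)-\lambda\|\varphi\|^2\ge c\sum_n\ell_n^{-4}|\varphi(n)|^2.\]
\end{lemma}

\begin{proof}
For consecutive points $\alpha<\beta$ of $Z$ and $\alpha\le n<\beta$, let $u(n)$ be the entrywise minimum of $w_\lambda(n-\alpha+D/2)$ and $-w_\lambda(n-\beta-D/2)$. With $d(n)=\operatorname{dist}(n,Z)$, the entries of $u(n)$ equal
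\[k^{-1}\sin\big(k(d(n)+D/2)\big)+O(1)\asymp d(n)+D.\]
Where $d(n)>R$ we have $H_0u\ge\lambda u$, since there $u$ is a minimum of two solutions. Where $d(n)\le R$ we have $|H_0u-\lambda u|\le Cu/D$. Here $C$ is independent of $D$, provided $\lambda$ is small in terms of $D$.

Write $\varphi=u\psi$. Expanding the squares gives
\[Q_\omega(\varphi)=\widetilde Q+\sum_{n,g}|\varphi(n,g)|^2\,\frac{(H_0u)(n,g)}{u(n,g)},\]
where $\widetilde Q$ is $Q_\omega(\psi)$ with each term weighted by $u(n,g)u(n+j,g')$. Thus $\widetilde Q\ge c\sum_n(d(n)+D)^2\cE_n(\psi)$. By \eqref{eq:local}, $\sum_{d(n)\le R}|\varphi(n)|^2\le C\widetilde Q$, again with $C$ independent of $D$. For a large fixed $D$ we conclude that $Q_\omega(\varphi)-\lambda\|\varphi\|^2\ge\widetilde Q/2$. Finally, \eqref{eq:local} and the Cauchy--Schwarz inequality bound $|\varphi(n)|^2$ by $C\ell_n^3$ times the sum of $(d(n')+D)^2\cE_{n'}(\psi)$ over the closed gap containing $n$. Summing over $n$ finishes the proof.
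\end{proof}

We shall use twice the localization formula \cite[\S3.1]{CFKS}, which also follows by expanding squares. For a real function $\chi$ on $\Z$,
\begin{equation}\label{eq:ims}
Q_\omega(\chi\varphi)=\operatorname{Re}\langle H_\omega\varphi,\chi^2\varphi\rangle+O\Big(\sum_n|\varphi(n)|^2\max_{|j|\le R}|\chi(n+j)-\chi(n)|^2\Big).
\end{equation}

\subsection{The ends of a cavity}

Let $x\in D_+$. It has a wall at $1$ and none to the left of $1$, and the coefficients of $H_x-H_0$ at $n$ are $O(e^{\gamma n})$. For $n\geq1$ let $\ell_n$ be the length of the gap between walls that contains $n$, with $\ell_n=1$ at a wall, and put $\ell(x)=\sup_{n\ge1}\ell_n/\sqrt n$. By \eqref{eq:two},
\begin{equation}\label{eq:ell}
\operatorname{meas}\{x\in D_+:\ell(x)>t\}\le Ce^{-ht}.
\end{equation}
A quantity depending on $x$ is \emph{tame} if it is bounded by $C\ell(x)^C$. Tame quantities have finite moments of all orders. A sequence $\psi$ is \emph{rapid} if $\sup_n(1+|n|)^q|\psi(n)|$ is tame for every $q$. We write $1_-$ for the indicator function of $n\le0$.

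\begin{lemma}\label{lem:solve}
If $\varphi$ is rapid, there are a tame number $\eta$ and a rapid $\psi$ with $H_x(\eta1_-\mathbf1+\psi)=\varphi$. If the bounds for $\varphi$ are independent of $x$, so is the bound for $\eta$.
\end{lemma}

\begin{proof}
For finitely supported $\Psi$, \eqref{eq:local} gives
\begin{equation}\label{eq:hardy}
|\Psi(n)|^2\le C(1+|n|)Q_x(\Psi),\qquad\sum_{n\ge1}n^{-1}|\Psi(n)|^2\le C\ell(x)^2Q_x(\Psi).
\end{equation}
By the first bound and the Riesz representation theorem, the completion of these sequences for $Q_x$ contains a unique solution of $H_x\Psi=\varphi$, and $Q_x(\Psi)$ is tame.

Apply \eqref{eq:ims} with $\chi(n)=(n_0+\min(\max(n,0),n_1))^q$, where $n_0=C_q\ell(x)^2$. If $C_q$ is large, \eqref{eq:hardy} shows that the error term is at most $Q_x(\chi\Psi)/2$. Hence $Q_x(\chi\Psi)$ is tame, uniformly in $n_1$. So $\Psi$ is rapid on the right half-line.

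On the left, $\Psi$ grows at most like $|n|^{1/2}$, so $H_0(1_-\Psi)$ is rapid. By \eqref{eq:free}, the rational matrix $|e^{\ii k}-1|^2H_0(k)^{-1}$ has no pole on the circle, so its Fourier coefficients decay exponentially. Therefore the second difference of $1_-\Psi$ is rapid. Summing twice, we see that on $n\le0$ the sequence $\Psi$ is the sum of an affine sequence with tame coefficients and a rapid one. The growth bound forces the affine sequence to be constant. This constant lies in the kernel of $H_0(0)$, so it equals $\eta\mathbf1$. The estimate for $\eta$ used only the first bound in \eqref{eq:hardy}, which is uniform in $x$.
\end{proof}

\begin{lemma}\label{lem:formal}
There are real tame numbers $\eta_j^+$, with $\eta_0^+$ bounded, and rapid sequences $\psi_j^+$ such that, with $\eta^+(\lambda)=\sum_j\eta_j^+\lambda^j$, the formal series
\[\Psi=-1_-\,w_\lambda\big(n-\eta^+(\lambda)\big)+\sum_{j\ge0}\psi_j^+\lambda^j\]
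satisfies $(H_x-\lambda)\Psi=0$.
\end{lemma}

\begin{proof}
The coefficient of $\lambda^j$ in this equation has the form $H_x(\eta_j^+1_-\mathbf1+\psi_j^+)=\varphi_j$, where $\varphi_j$ involves only earlier unknowns. It is rapid, because $w_\lambda$ solves the free equation, its Taylor coefficients are polynomials in $n$, and $H_x-H_0$ decays exponentially on the left. Also $\varphi_0=H_x(1_-w_0)$ has bounds independent of $x$. So Lemma~\ref{lem:solve} provides the unknowns in turn.

To see that the $\eta_j^+$ are real, treat $\lambda$ as real and consider the current $\operatorname{Im}\langle H_x1_{>n}\Psi,1_{\le n}\Psi\rangle$. It is independent of $n$ by the equation, and it tends to $0$ coefficientwise as $n\to+\infty$. Suppose that $\eta_i^+$ is real for $i<j$. As $n\to-\infty$, the coefficient of $\lambda^j$ in the current tends to $\pm\operatorname{Im}\eta_j^+$ times the flux of the harmonic function $w_0$ across a cut. By summation by parts, this flux equals, up to sign, the energy of $w_0$ per period, which is positive. Hence $\eta_j^+$ is real.
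\end{proof}

Reversing the direction of $\Z$ gives, for $y\in D_-$, a number $\ell(y)$ and a formal solution $1_{n\ge0}\,w_\lambda(n+\eta^-(\lambda))+\sum\psi_j^-\lambda^j$ for $H_y$ with the same properties. All these objects depend measurably on $x$ and $y$. The essential point is that $\eta^\pm$ involve only \emph{integer} powers of $\lambda$.

\subsection{Counting eigenvalues}

Fix $B\ge4$. From now on $\eta^\pm$ are truncated to degree less than $B$, and $\eta=\eta^++\eta^-$. Let $\lambda$ be small, and put $X=X(\lambda)$, $W=X^{1/2}$ and $\tau=\lambda^{B-1}$. Call $(x,y)$ \emph{regular} if $\ell(x),\ell(y)\le X^\delta$. Here $\delta\in(0,1/8)$ depends on $B$, and is so small that the finitely many tame quantities used below are at most $X^{1/2}$ on regular pairs. For such pairs, $\eta(\lambda)=\eta(0)+o(1)$ is bounded. Put $\Theta(u)=\sum_{L\in\Z,\,L\ge u}e^{-hL}$, and let
\[N_\pm(\lambda)=\frac1{|\cT|}\iint_{\rm regular}\Theta\big(X-\eta(\lambda)\mp\lambda^{B-3}\big)\,dx\,dy.\]

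\begin{lemma}\label{lem:count}
For every $q$ and all small continuity points $\lambda$ of $N$,
\[N_-(\lambda)-\lambda^qe^{-hX}\le N(\lambda)\le N_+(\lambda)+\lambda^qe^{-hX}.\]
\end{lemma}

\begin{proof}
Put $D'=D+2+\sup|\eta(0)|$, and call a cavity \emph{long} if its length is at least $X-D'$. A long cavity is \emph{good} if its length is at most $1.1X$, its coordinates $(x,y)$ in \eqref{eq:cavity} are regular, and all other cavities within distance $7W$ have length at most $X^\delta$. By \eqref{eq:cavity}, \eqref{eq:two} and \eqref{eq:ell}, the density of sites lying in long cavities that are not good is $O(\lambda^qe^{-hX})$ for every $q$.

\emph{An approximate eigenfunction.} Let $[0,L]$ be a good cavity. The function $X(\cdot)-\eta(\cdot)$ is decreasing on $[\lambda/2,2\lambda]$, with derivative of order $X^3$. Let $\Lambda$ be the point at which it equals $L$, so that $\Lambda\le1.1\lambda$. Then
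\[w_\Lambda\big(n+\eta^-(\Lambda)\big)=-w_\Lambda\big(n-L-\eta^+(\Lambda)\big),\]
so the solutions attached to the two ends agree inside the cavity. Let $\psi^\pm$ be $\sum_{j<B}\psi_j^\pm\Lambda^j$, cut off outside $[-W,W]$, and put
\[\psi(n)=1_{[0,L]}(n)\,w_\Lambda\big(n+\eta^-(\Lambda)\big)+\psi^-(n)+\psi^+(n-L).\]
We claim that
\begin{equation}\label{eq:quasi}
\|(H_\omega-\Lambda)\psi\|\le\tau\|\psi\|.
\end{equation}
On $n\ge L/2$, the operator $H_\omega$ differs from the translate of $H_x$ by $O(e^{-\gamma L/2})$. Applying $H_x-\Lambda$ to the truncated solution of Lemma~\ref{lem:formal} gives an $\ell^2$-valued holomorphic function of $\Lambda$. It has a tame bound on a disc whose radius has tame reciprocal, and it vanishes to order $B$ at $0$. Its norm is therefore $O(X^{1/2}\Lambda^B)$. The cutoff costs $O(X^{1/2}W^{-4B})$, since the $\psi_j^+$ are rapid. The same estimates hold on $n<L/2$. Finally $\|\psi\|\ge1$, as one sees at the midpoint. This proves \eqref{eq:quasi}.

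\emph{Lower bound.} The functions $\psi$ of distinct good cavities have supports more than $R$ apart. By \eqref{eq:quasi}, \eqref{eq:ids} and the min-max principle, $|\cT|N(\lambda)$ is at least the density of good cavities with $\Lambda\le\lambda-\tau$.

\emph{Upper bound.} For each good cavity, choose a cutoff $\chi_i$ equal to $1$ within distance $2W$ of it and to $0$ beyond distance $3W$. Choose $\chi_0$ with $\chi_0^2+\sum\chi_i^2=1$, and arrange that all these functions have slope $O(1/W)$. By \eqref{eq:ims},
\[Q_\omega(\varphi)\ge\sum_{i\ge0}\langle(H_\omega-\cV)\chi_i\varphi,\chi_i\varphi\rangle,\]
where $\cV=CW^{-2}$ at the sites whose distance from a good cavity is between $2W-R$ and $3W+R$, and $\cV=0$ elsewhere. At those sites the gaps between walls are at most $X^\delta+2$. As $\delta<1/8$, the right-hand side in Lemma~\ref{lem:lower} absorbs $\cV$.

Compress $H_\omega-\cV$ to the $3W$-neighbourhood of a good cavity. Apply Lemma~\ref{lem:lower} at energy $2\lambda$, adding to $Z$ the midpoint of the cavity and all sites outside the neighbourhood. This is allowed because $X(2\lambda)\sim X/\sqrt2$. It shows that the compressed operator has at most one eigenvalue not exceeding $2\lambda$. Since $\cV\psi=0$, \eqref{eq:quasi} shows that there is one, within $\tau$ of $\Lambda$.

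For $\chi_0\varphi$, apply Lemma~\ref{lem:lower} at energy $\lambda$, adding to $Z$ all sites of long cavities. The function $\chi_0\varphi$ already vanishes on the good ones. We obtain $Q_\omega(\varphi)>\lambda\|\varphi\|^2$ for nonzero $\varphi$ after imposing one linear condition for each good cavity with $\Lambda\le\lambda+\tau$, and one for each site of the other long cavities that are not good. By \eqref{eq:ids}, $|\cT|N(\lambda)$ is at most the density of these conditions.

Finally, $\Lambda\le\lambda\pm\tau$ is equivalent to $L\ge X(\lambda\pm\tau)-\eta(\lambda\pm\tau)$, and the right-hand side is within $\lambda^{B-3}$ of $X-\eta(\lambda)$. By the choice of $D'$, cavities of such lengths are long. Summing over $L$ with \eqref{eq:cavity}, and restoring the cavities that are not good, gives the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tail}}

Lemma~\ref{lem:count} gives $N(\lambda)=O(e^{-hX})$. Call an error \emph{negligible} if it is $O(m^{-q}\Gamma_m)$ for every $q$. With negligible error we may restrict the integral defining $c_m$ to the window \eqref{eq:window}. By \eqref{eq:ell}, we may also replace the set of regular pairs in $N_\pm$ by its subset $\ell(x),\ell(y)\le m^{\delta/2}$, which does not depend on $\lambda$. By monotonicity of $\Theta$, we may replace $\lambda^{B-3}$ by $\varepsilon_m=Cm^{6-2B}$.

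Fix such a pair $(x,y)$. We have $\Theta(u)=e^{-hu}\varpi(u)$, where $\varpi$ is bounded and has period $1$ and mean $1/h$. We claim that replacing $\varpi$ by $1/h$ causes a negligible error, uniformly in $(x,y)$. Substitute $u=X(\lambda)-\eta(\lambda)\mp\varepsilon_m$. The error becomes
\[\int\Phi(u)\big(\varpi(u)-1/h\big)\,du,\qquad\Phi(u)=-\lambda(u)^{-m-1}e^{-hu}\lambda'(u).\]
The inverse function $\lambda(u)$ is holomorphic for $|u-2m/h|\le m/h$, and equals $b\pi^2u^{-2}(1+O(1/m))$ there. By Cauchy's estimates, $\Phi'/\Phi=O(m^{-2/5})$ on the disc $|u-2m/h|\le3m^{3/5}$. Hence $\Phi^{(q)}(u)=O(m^{-2q/5}\Phi(u))$ on the interval of integration. Now integrate by parts $q$ times, using bounded periodic primitives of $\varpi-1/h$. The boundary terms are negligible and $q$ is arbitrary, so the claim follows.

The upper and lower bounds from Lemma~\ref{lem:count} now differ only by the factors $e^{\pm h\varepsilon_m}$ and negligible terms. Thus
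\[c_m=\frac1{h|\cT|}\iint\!\!\int\lambda^{-m-1}e^{-hX}e^{h\eta(\lambda)}\,d\lambda\,dx\,dy+O(m^{6-2B}\Gamma_m),\]
with the ranges described above. For $j<B$, the coefficient of $\lambda^j$ in $e^{h\eta(\lambda)}$ does not depend on $B$. It is $e^{h\eta(0)}$ times a polynomial in the $\eta_i^\pm$, so it is tame. Let $M_j$ be its integral over $D_+\times D_-$, divided by $h|\cT|$. Then $M_0>0$. Expanding $e^{h\eta(\lambda)}$, and extending the ranges again with negligible error, we find
\[c_m=\sum_{j<B}M_j\Gamma_{m-j}+O(m^{6-2B}\Gamma_m).\]
Since $B$ is arbitrary, this is \eqref{eq:late}.\qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:second}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:second}]
By Proposition~\ref{prop:ratio}, there are a rational $s>0$ and constants with $(am^s)^m\le c_m\le(Cm^s)^m$ for $m\geq1$. For $\lambda\le1$ we have $c_m\ge\frac12(2\lambda)^{-m}N(\lambda)$. Taking $m$ to be a small multiple of $\lambda^{-1/s}$ gives $N(\lambda)\le\exp(-c\lambda^{-1/s})$ for small $\lambda$.

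Next take $m=\lceil(2/(a\lambda))^{1/s}\rceil$. The interval $[\lambda,2]$ contributes at most $\lambda^{-m}\le c_m/2$ to $c_m$. The Cauchy--Schwarz inequality on $[0,\lambda]$ therefore gives $c_m^2/4\le N(\lambda)c_{2m+1}$. Hence $N(\lambda)\ge\exp(-C\lambda^{-1/s})$.

As $p_{2n-1}\ge0$, the integral of $|1-\lambda|^{2n-1}$ against $\nu$ over $(1,2]$ is at most its integral over $[0,1]$. So for $0<\lambda<1$,
\[(1-\lambda)^{2n}N(\lambda)\le p_{2n}\le2N(\lambda)+2(1-\lambda)^{2n-1}.\]
The choice $\lambda=n^{-s/(1+s)}$ proves the theorem, with $\alpha=1/(1+s)$.
\end{proof}

We recall two results of Pittet and Saloff-Coste. Up to multiplicative constants and a linear change of $n$, the sequence $p_{2n}$ depends neither on $S$ nor on passage to a subgroup of finite index, and it can only increase on passing to a finitely generated subgroup or a quotient \cite{PSC1}. Also, by \cite{PSC2},
\begin{equation}\label{eq:wreath}
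-\log p_{2n}\asymp\begin{cases}n^{d/(d+2)}&\text{for }(\Z/2\Z)\wr\Z^d,\\ n^{d/(d+2)}(\log n)^{2/(d+2)}&\text{for }\Z^e\wr\Z^d,\ e\ge1.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $G$ is virtually solvable, hence amenable. If $A\otimes\Q$ is finite-dimensional, Propositions~\ref{prop:tail} and~\ref{prop:crit} show that $\hat f$ is not $D$-algebraic, so neither is $F$.

Otherwise, one of the module generators of $A$ has zero annihilator in $\Z[T^{\pm1}]$. Then $A\rtimes\Z$ contains $\Z\wr\Z$, and it is a quotient of some $\Z^e\wr\Z$. By \eqref{eq:wreath}, $-\log p_{2n}\asymp n^{1/3}(\log n)^{2/3}$, and Theorem~\ref{thm:second} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first three cases follow from Theorem~\ref{thm:main}. In (1), $A\otimes\C$ is a free $\C[T^{\pm1}]$-module, possibly zero, so $T$ has no eigenvalues. In (2) the only eigenvalue is $q$. The groups in (3) are virtually $\Z^2\rtimes_T\Z$ with $T$ hyperbolic.

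The other cases follow from Theorem~\ref{thm:second}. For $\Z\wr\Z^d$ and for (5), use \eqref{eq:wreath}. For the free solvable group of rank $e\geq2$, Saloff-Coste and Zheng \cite[Theorem 1.1]{SCZ} show that $-\log p_{2n}\asymp n^{e/(e+2)}(\log n)^{2/(e+2)}$ in derived length two, a case they attribute to Erschler. In larger derived length they show that $-\log p_{2n}=n^{1-o(1)}$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Our proofs do not use the integrality of the cogrowth sequence, which is essential in \cite{BM}. They apply equally to any finitely supported symmetric probability measure whose support generates the group. The discreteness of the group enters Theorem~\ref{thm:main} through the logarithm in Step 3 of Proposition~\ref{prop:crit}. For a Laplacian on the real line one has $E(k)=k^2$, and that step gives nothing.

We have not been able to settle the natural general statement.

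\begin{question}
Is the cogrowth series of every finitely generated amenable group of superpolynomial growth differentially transcendental, for every finite symmetric generating set?
\end{question}

By Theorem~\ref{thm:second}, a counterexample must satisfy $-\log p_{2n}\asymp n^\alpha$ with $\alpha$ rational. The simplest groups not covered here are $(\Z/2\Z)\wr\Z^2$, polycyclic groups of the form $\Z^3\rtimes\Z^2$, and $BS(1,2)\times\Z$. For the first two the cavities are two-dimensional, and for the third there is an eigenvalue of absolute value one. In each case we lose the explicit formula for the quotient of two solutions of the linearized equation. The method also says nothing about virtually nilpotent groups, for which $f$ is not smooth at the edge of the spectrum.

\begin{thebibliography}{99}

\bibitem{AER} M. Aggarwal, M. Elder and A. Rechnitzer, On groups with D-finite cogrowth series, arXiv:2605.12793.

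\bibitem{BM} J. Bell and M. Mishna, On the complexity of the cogrowth sequence, \emph{J. Comb. Algebra} 4 (2020), 73--85.

\bibitem{Bender} E. A. Bender, An asymptotic expansion for the coefficients of some formal power series, \emph{J. London Math. Soc.} (2) 9 (1975), 451--458.

\bibitem{Bishop} A. Bishop, On groups whose cogrowth series is the diagonal of a rational series, arXiv:2301.07589.

\bibitem{Bodart} C. Bodart, A virtually nilpotent group whose Green series is not D-finite, arXiv:2409.13395.

\bibitem{Bor} M. Borinsky, Generating asymptotics for factorially divergent sequences, \emph{Electron. J. Combin.} 25 (2018), P4.1.

\bibitem{CFKS} H. Cycon, R. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger operators}, Springer, 1987.

\bibitem{GP} S. Garrabrant and I. Pak, Words in linear groups, random walks, automata and P-recursiveness, \emph{J. Comb. Algebra} 1 (2017), 127--144.

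\bibitem{GG} R. Gontsov and I. Goryuchkina, The Maillet--Malgrange type theorem for generalized power series, arXiv:1601.05778.

\bibitem{GZ} R. Grigorchuk and A. \.Zuk, The lamplighter group as a group generated by a 2-state automaton, and its spectrum, \emph{Geom. Dedicata} 87 (2001), 209--244.

\bibitem{Kesten} H. Kesten, Full Banach mean values on countable groups, \emph{Math. Scand.} 7 (1959), 146--156.

\bibitem{King} J. F. C. Kingman, A convexity property of positive matrices, \emph{Quart. J. Math.} 12 (1961), 283--284.

\bibitem{LS} D. Lind and K. Schmidt, Homoclinic points of algebraic $\Z^d$-actions, \emph{J. Amer. Math. Soc.} 12 (1999), 953--980.

\bibitem{LLX} F. Liu, J. Liu and G. Xin, Two families of Young tableaux with periodic walls: counting formulas and differential transcendence, arXiv:2610.35067.

\bibitem{NL} Th. M. Nieuwenhuizen and J. M. Luck, Lifshitz singularities in random harmonic chains: periodic amplitudes near the band edge and near special frequencies, \emph{J. Stat. Phys.} 48 (1987), 393--424.

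\bibitem{PS} I. Pak and D. Soukup, Algebraic and arithmetic properties of the cogrowth sequence of nilpotent groups, arXiv:2210.09419.

\bibitem{Perm} \emph{Pattern-avoiding permutations and differential transcendence}, preprint, arXiv:2612.26140.

\bibitem{PSC1} C. Pittet and L. Saloff-Coste, On the stability of the behavior of random walks on groups, \emph{J. Geom. Anal.} 10 (2000), 713--737.

\bibitem{PSC2} C. Pittet and L. Saloff-Coste, On random walks on wreath products, \emph{Ann. Probab.} 30 (2002), 948--977.

\bibitem{SCZ} L. Saloff-Coste and T. Zheng, Random walks on free solvable groups, \emph{Math. Z.} 279 (2015), 811--848.

\bibitem{Sib} Y. Sibuya, \emph{Linear differential equations in the complex domain: problems of analytic continuation}, Transl. Math. Monogr. 82, Amer. Math. Soc., 1990.

\bibitem{VSC} N. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge University Press, 1992.

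\end{thebibliography}

\end{document}
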